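\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\WReach}{WReach}
\newcommand{\Oh}{\mathcal{O}}
\let\leq\leqslant
\let\geq\geqslant

\title{Weak coloring numbers and simple treewidth:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak coloring numbers are distance-$r$ analogues of degeneracy. Joret and Micek proved that, for fixed $k$, the largest $r$-th weak coloring number among graphs of simple treewidth at most $k$ has order $r^{k-1}\log r$. We give a short, self-contained proof. The upper bound comes from one greedy rule, which partitions the graph into subdivided stars so that the quotient has treewidth at most $k-1$. The lower bound reduces to Pascal's identity. The proof also shows that the leading constant is $1/(k-1)!$.
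\end{abstract}

\section{Introduction}

Throughout, graphs are finite, simple, and nonempty, and $\log$ is the binary logarithm. The degeneracy of a graph measures how well its vertices can be ordered so that each has few earlier neighbors. Weak coloring numbers ask the same question with short paths in place of edges.

Let $\sigma$ be an ordering of the vertices of a graph $G$, and let $r\geq 0$ be an integer. A vertex $w$ is \emph{weakly $r$-reachable} from a vertex $v$ if some $v$--$w$ path with at most $r$ edges has no vertex earlier than $w$ in $\sigma$. We call such a path a \emph{witness} for $w$, and write $\WReach_r[G,\sigma,v]$ for the set of all such vertices $w$. The \emph{$r$-th weak coloring number} of $G$ is
\[
\wcol_r(G)=\min_\sigma\ \max_{v\in V(G)}\ |\WReach_r[G,\sigma,v]|.
\]

These parameters go back to Kierstead and Yang~\cite{KY}, and Zhu~\cite{Zhu} showed that they characterize classes of bounded expansion; see~\cite{Siebertz} for a survey. Their growth in $r$ has been studied for many classes. For treewidth at most $k$, Grohe, Kreutzer, Rabinovich, Siebertz, and Stavropoulos~\cite{Grohe} found the exact maximum, $\binom{r+k}{k}$. For planar graphs, Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz~\cite{vdH} proved an $\Oh(r^3)$ bound. Table~\ref{tab:bounds} lists the bounds relevant to this note.

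\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\small
\begin{tabular}{l|ccl}
\toprule
class & lower bound & upper bound & \\
\midrule
planar & $\Omega(r^2\log r)$ & $\Oh(r^3)$ & \cite{JM,vdH}\\
treewidth $\leq k$ & $\binom{r+k}{k}$ & $\binom{r+k}{k}$ & \cite{Grohe}\\
simple treewidth $\leq k$ & $\frac{r^{k-1}\ln r}{k!}$ & $(r+1)^{k-1}(\lceil\log r\rceil+2)$ & \cite{JM}\\
 & $\binom{r+k}{k}\frac{\log(r+2)}{r+1}$ & $\binom{r+k-1}{k-1}(\log r+3)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{The largest $r$-th weak coloring number in three classes of graphs.}
\label{tab:bounds}
\end{table}

Our subject is \emph{simple treewidth}~\cite{KU}, the variant of treewidth in which each set of $k$ vertices may lie in at most two bags of a tree-decomposition of width $k$ (see Section~\ref{sec:stw}). Simple treewidth at most $2$ means outerplanar, and simple treewidth at most $3$ means planar and of treewidth at most $3$. Let $W(r,k)$ be the supremum of $\wcol_r(G)$ over all graphs $G$ of simple treewidth at most $k$.

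\begin{theorem}[Joret and Micek~\cite{JM}]
\label{thm:JM}
For every $k\geq1$ we have $W(r,k)=\Oh(r^{k-1}\log r)$. Moreover, $W(r,k)\geq r^{k-1}\ln r/k!$ for all $r,k\geq1$.
\end{theorem}

The upper bound in~\cite{JM} is proved by induction on $k$ through BFS-layerings. It relies on a separate theorem for paths, on the minor-monotonicity of simple treewidth, on the resulting drop of simple treewidth inside a layer, and on shadow completeness in chordal graphs. The lower bound requires estimating an iterated sum by integrals, with several cases. For fixed $k$, the upper bound also follows from the much longer and more general work of Hodor, La, Micek, and Rambaud~\cite{HLMR1,HLMR2} on minor-closed classes.

We prove the following explicit form of Theorem~\ref{thm:JM}. The proof uses none of these tools and quotes no other result.

\begin{theorem}
\label{thm:main}
For all integers $r\geq1$ and $k\geq1$,
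\[
\binom{r+k}{k}\,\frac{\log(r+2)}{r+1}\ \leq\ W(r,k)\ \leq\ \binom{r+k-1}{k-1}(\log r+3).
\]
\end{theorem}

To recover Theorem~\ref{thm:JM}, note that the left side equals $(r+2)\cdots(r+k)\log(r+2)/k!$, which is at least $r^{k-1}\ln r/k!$. For $r\geq2$ we have $\binom{r+k-1}{k-1}=\prod_{i=1}^{k-1}(1+r/i)\leq\frac32r^{k-1}$, so the right side is at most $6r^{k-1}\log r$. In particular, the hidden constant does not depend on $k$. Three more lines give the exact asymptotics.

\begin{corollary}
\label{cor:constant}
For fixed $k\geq1$ and $r\to\infty$,
\[
W(r,k)=(1+o(1))\,\frac{r^{k-1}\log r}{(k-1)!}.
\]
\end{corollary}

Thus the maximum is $(1+o(1))\,r\log r$ for outerplanar graphs, and $(\frac12+o(1))\,r^2\log r$ for planar graphs of treewidth at most $3$.

The main step is Lemma~\ref{lem:partition}, a one-pass partition that replaces the nested layerings. The other ingredients are borrowed. Ordering a graph along a partition with a chordal quotient is the method of~\cite{vdH}, and the binomial bound that we apply to the quotient is from~\cite{Grohe}. Inside a part we use the usual treedepth ordering of a path. Partitions of $k$-trees with chordal quotients were studied by Wood~\cite{Wood}. The closest precedent we know for our rule is due to Hendrey, Wood, and Yip~\cite{HWY}. They embed a simple $k$-tree, vertex by vertex, in a product of two graphs of treewidth at most $k-1$, and they too treat separately the $k$-cliques whose vertices have distinct projections. For the lower bound we use the recursive construction of~\cite{Grohe}, in the form given in~\cite{HLMR1}, and start it from a path as in~\cite{JM}. There, only the estimate is new.

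Section~\ref{sec:chordal} contains two facts about chordal graphs. Section~\ref{sec:stw} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:constant}, and Section~\ref{sec:open} lists two questions.

\section{Chordal graphs}
\label{sec:chordal}

Consider a graph whose vertices are positive integers. A \emph{parent} of a vertex $v$ is a neighbor smaller than $v$, and $N^-(v)$ is the set of parents of $v$. The graph is \emph{$d$-numbered} if every $N^-(v)$ is a clique of size at most $d$. In other words, the graph is chordal of treewidth at most $d$, and it is numbered along a reversed perfect elimination ordering.

An inner vertex of an induced path in such a graph cannot exceed both of its neighbors on the path, since it would then have two nonadjacent parents. This gives the following.

\begin{observation}
\label{obs:valley}
In a $d$-numbered graph, every induced path decreases from each of its ends to its smallest vertex.
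\end{observation}

The next bound is known, and we include a direct counting proof.

\begin{lemma}[Grohe et al.~\cite{Grohe}]
\label{lem:binomial}
If $H$ is $d$-numbered, then $|\WReach_r[H,<,v]|\leq\binom{r+d}{d}$ for every vertex $v$ and every $r\geq0$.
\end{lemma}

\begin{proof}
For each $w\in\WReach_r[H,<,v]$, choose a witness $v=x_0,x_1,\dots,x_m=w$ with the least sum of vertices. It is induced, and hence decreasing. Let $a_i\in\{0,\dots,d-1\}$ be the number of parents of $x_{i-1}$ that are smaller than $x_i$. The sequence $(a_1,\dots,a_m)$ determines $w$. There are $\binom{r+d}{d}$ nondecreasing sequences of length at most $r$ over $d$ values, so it suffices to show that $a_i\leq a_{i+1}$ for $1\leq i<m$.

Let $u<x_i$ be a parent of $x_{i-1}$. Then $u$ is also a parent of $x_i$, and $u\neq x_{i+1}$ because the path is induced. If $u>x_{i+1}$, then replacing $x_i$ by $u$ gives a witness with a smaller sum, since the parents $u$ and $x_{i+1}$ of $x_i$ are adjacent. So $u<x_{i+1}$, and every vertex counted by $a_i$ is counted by $a_{i+1}$.
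\end{proof}

\section{Simple treewidth}
\label{sec:stw}

A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} $B_t\subseteq V(G)$ to each node $t$ of a tree $T$, so that each edge of $G$ lies in a bag and, for each vertex $v$, the nodes whose bags contain $v$ form a nonempty subtree $T_v$. For $k\geq1$, it is \emph{$k$-simple} if all bags have size at most $k+1$ and each set of $k$ vertices lies in the bags of at most two nodes. A graph has \emph{simple treewidth at most $k$} if it has a $k$-simple tree-decomposition. A $k$-simple tree-decomposition is clearly $(k+1)$-simple as well. This is the definition used for the proofs in~\cite{JM}; see~\cite{HWY} for its equivalence with the definition by simple $k$-trees.

We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. The upper bound needs only the following standard consequence of the definition.

\begin{lemma}
\label{lem:numbering}
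Every graph of simple treewidth at most $k$ is isomorphic to a spanning subgraph of a $k$-numbered graph in which each $k$-clique has at most two common neighbors.
\end{lemma}

\begin{proof}
Take a $k$-simple tree-decomposition and add edges to make each bag a clique. Root $T$, let $t_v$ be the node of $T_v$ nearest to the root, and number the vertices by nondecreasing depth of $t_v$. If $u$ is a parent of $v$, then $T_u$ meets $T_v$ and $t_u$ is no deeper than $t_v$, so $t_v\in T_u$. Hence $N^-(v)+v\subseteq B_{t_v}$, and the graph is $k$-numbered. It also follows that each clique lies in a bag, by taking $v$ to be its largest vertex. So if $z$ is a common neighbor of a $k$-clique $X$, then $X+z$ is a bag, and there are at most two such $z$.
\end{proof}

We now partition a $k$-numbered graph $G$ by scanning its vertices in increasing order. \emph{If the parents of $v$ lie in $k$ different parts, then $v$ joins the newest of these parts. Otherwise $v$ starts a new part.} The vertex that starts a part is its \emph{center}. Writing $c(v)$ for the center of the part containing $v$, the rule reads
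\[
c(v)=\begin{cases}
\max c(N^-(v)) & \text{if } |c(N^-(v))|=k,\\
v & \text{otherwise.}
\end{cases}
\]
The \emph{quotient} $H$ has the centers as vertices, and two centers are adjacent if $G$ has an edge between their parts. A \emph{spider} is a rooted tree in which all vertices other than the root have degree at most $2$.

\begin{lemma}
\label{lem:partition}
Let $G$ be a $k$-numbered graph in which each $k$-clique has at most two common neighbors. Then
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item\label{it:mono} $c(u)\leq c(v)$ whenever $u$ is a parent of $v$;
\item\label{it:spider} each part induces a spider rooted at its center;
\item\label{it:quotient} the quotient $H$ is $(k-1)$-numbered.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~\ref{it:mono} is immediate from the rule, since $c(u)\leq u$.

A center has no parent in its own part. Any other vertex $v$ has $k$ parents, of which exactly one, say $p(v)$, is in its own part. So each part induces a tree, with edges $vp(v)$. The other parents of $v$ are adjacent to $p(v)$ and have smaller centers, so by~\ref{it:mono} they are parents of $p(v)$:
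\begin{equation}
\label{eq:inherit}
N^-(v)-p(v)\subseteq N^-(p(v)).
\end{equation}

For~\ref{it:spider}, let $u$ be a vertex that is not a center, and suppose that $p(v)=u$. The set $N^-(v)-u$ has $k-1$ elements and avoids the part of $u$, so by~\eqref{eq:inherit} it equals $N^-(u)-p(u)$. Thus $v$ and $p(u)$ are distinct common neighbors of the $k$-clique $N^-(u)-p(u)+u$. This leaves at most one choice for $v$, so $u$ has at most two neighbors in its part.

For~\ref{it:quotient}, let $z$ be a center, and let $uv$ be an edge of $G$ with $c(u)<c(v)=z$. By~\ref{it:mono}, $u$ is a parent of $v$. Applying~\eqref{eq:inherit} along $v,p(v),p(p(v)),\dots,z$ shows that $u$ is a parent of $z$. Hence the set of parents of $z$ in $H$ is $c(N^-(z))$. This set is a clique of $H$ because $N^-(z)$ is a clique of $G$, and it has fewer than $k$ elements because $z$ started a new part.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
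Adding edges cannot decrease $\wcol_r$, so by Lemma~\ref{lem:numbering} we may assume that $G$ is as in Lemma~\ref{lem:partition}. Let $h(u)$ be the distance from $u$ to $c(u)$ in their spider. The \emph{level} $\ell(u)$ is the largest $j$ such that $2^j$ divides $h(u)$, with $\ell(u)=\infty$ if $u$ is a center. Let $\sigma$ list the parts by increasing center, and the vertices of each part by nonincreasing level. Fix a vertex $v$ and put $R=\WReach_r[G,\sigma,v]$.

We first count the parts that meet $R$. If $w\in R$, then $c$ maps a witness for $w$ to a $c(v)$--$c(w)$ walk in $H$, after repetitions are suppressed. This walk has at most $r$ edges and no vertex smaller than $c(w)$, so $c(w)\in\WReach_r[H,<,c(v)]$. By~\ref{it:quotient} and Lemma~\ref{lem:binomial}, at most $\binom{r+k-1}{k-1}$ parts meet $R$.

Next, let $w<_\sigma w'$ be vertices of $R$ in the same part. We claim that
\begin{equation}
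\label{eq:levels}
\ell(w')<\ell(w)\qquad\text{and}\qquad \ell(w')\leq\log(2r).
\end{equation}
Their two witnesses form a $w$--$w'$ walk with at most $2r$ edges and no vertex earlier than $w$ in $\sigma$. A shortest such walk $Q$ is an induced path. Every vertex $x$ of $Q$ satisfies $c(x)\geq c(w)$ because $x\geq_\sigma w$, and $c(x)\leq c(w)$ by Observation~\ref{obs:valley} and~\ref{it:mono}. So $Q$ is the $w$--$w'$ path in the spider, and no level on $Q$ exceeds $\ell(w)$.

If $w$ and $w'$ had the same level $j$, then $j$ would be finite and $Q$ would avoid the center. It would therefore run along one leg of the spider, between two distinct depths that are odd multiples of $2^j$. It would pass a depth divisible by $2^{j+1}$, a contradiction. So $\ell(w')<\ell(w)$. The length of $Q$ is $|h(w)\pm h(w')|$, hence a positive multiple of $2^{\ell(w')}$. As this length is at most $2r$, we obtain~\eqref{eq:levels}.

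By~\eqref{eq:levels}, the vertices of $R$ in a given part, except for the earliest one, have distinct levels between $0$ and $\log r+1$. So each part contains at most $\log r+3$ vertices of $R$.
\end{proof}

Note that $\sigma$ does not depend on $r$. We now know that $W(r,k)$ is finite, so it is attained by some graph. Clearly $W(0,k)=1$.

\begin{lemma}
\label{lem:pascal}
We have $W(r,1)\geq\log(r+2)$ for all $r\geq0$. For all $r\geq1$ and $k\geq2$,
\begin{equation}
\label{eq:pascal}
W(r,k)\geq W(r-1,k)+W(r,k-1).
\end{equation}
\end{lemma}

\begin{proof}
Let $j=\lfloor\log(r+1)\rfloor$, so that $j+1\geq\log(r+2)$. A path $P_0$ on $2^j$ vertices has simple treewidth at most $1$ and at most $r$ edges. Given an ordering of $P_0$, let $u_i$ be the earliest vertex of $P_i$ and, for $i<j$, let $P_{i+1}$ be a largest component of $P_i-u_i$. Then $P_i$ has at least $2^{j-i}$ vertices, and the $j+1$ vertices $u_0,\dots,u_j$ are weakly $r$-reachable from $u_j$. This proves the first inequality.

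For~\eqref{eq:pascal}, let $A$ attain $a=W(r-1,k)$ and let $B$ attain $b=W(r,k-1)$. Build $G$ from $A$ by adding, for each $v\in V(A)$, a collection of $a+b$ new copies of $B$ with all their vertices adjacent to $v$.

Take a $k$-simple tree-decomposition of $A$. For each copy $B'$ at a vertex $v$, take a $(k-1)$-simple tree-decomposition of $B'$, add $v$ to all its bags, and join its tree to a node for $A$ whose bag contains $v$. This is a tree-decomposition of $G$ with bags of size at most $k+1$. Let $X$ be a set of $k$ vertices. If $X\subseteq V(A)$, then $X$ lies in no new bag, since $k\geq2$. If $X$ meets a copy $B'$ at $v$, then only bags coming from $B'$ can contain $X$, and at most two of them contain $X-v$, since $|X-v|\geq k-1$. So $G$ has simple treewidth at most $k$.

Now fix an ordering of $G$. Some $v\in V(A)$ weakly $(r-1)$-reaches at least $a$ vertices within $A$. If each copy at $v$ has a vertex before $v$, then $v$ weakly $1$-reaches $a+b$ vertices. Otherwise some copy $B'$ at $v$ lies entirely after $v$. Some $u\in V(B')$ weakly $r$-reaches at least $b$ vertices within $B'$, and through the edge $uv$ it also weakly $r$-reaches those $a$ vertices of $A$. Hence $\wcol_r(G)\geq a+b$.
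\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $\gamma_r=\log(r+2)/(r+1)$. This sequence decreases, because $\log(1+x)/x$ decreases for $x>0$. We show that $W(r,k)\geq\gamma_r\binom{r+k}{k}$ by induction on $r+k$. For $r=0$ both sides equal $1$, and for $k=1$ this is the first part of Lemma~\ref{lem:pascal}. Otherwise, \eqref{eq:pascal} and Pascal's identity give
\[
W(r,k)\geq\gamma_{r-1}\binom{r+k-1}{k}+\gamma_r\binom{r+k-1}{k-1}\geq\gamma_r\binom{r+k}{k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
The upper bound follows from Theorem~\ref{thm:main}. For the lower bound, fix an integer $s\geq0$. Then
\[
W(r,k)\geq\binom{r-s+k-1}{k-1}\log(s+2)\qquad\text{for all } r\geq s \text{ and } k\geq1.
\]
Indeed, for $r=s$ or $k=1$ this holds because $W(r,k)\geq W(r,1)\geq\log(r+2)$, and the other cases follow by induction from~\eqref{eq:pascal} and Pascal's identity. Now take $s=\lfloor r/\log r\rfloor$.
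\end{proof}

\section{Open problems}
\label{sec:open}

For treewidth, the extremal values $\binom{r+k}{k}$ satisfy the analogue of~\eqref{eq:pascal} with equality. If the same held for simple treewidth, then $W(r,k)$ would be determined by its values on paths.

\begin{problem}
Is~\eqref{eq:pascal} an equality for all $r\geq1$ and $k\geq2$?
\end{problem}

Joret and Micek~\cite{JM} conjectured that planar graphs have $r$-th weak coloring numbers in $\Oh(r^2\log r)$. This is known for planar graphs of bounded treewidth~\cite{HLMR1}, and to our knowledge the general case is open. By Corollary~\ref{cor:constant}, the leading constant would be at least $\frac12$.

\begin{problem}
Is there a constant $\varepsilon>0$ such that, for arbitrarily large $r$, some planar graph $G$ has $\wcol_r(G)\geq(\frac12+\varepsilon)\,r^2\log r$?
\end{problem}

\end{document}
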